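\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\freeprod}{\mathop{\mbox{\Large$\ast$}}\limits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof that free groups have no isolated bi-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bi-orderings of a group $G$ form a compact space $O(G)$. Dovhyi and Muliarchyk proved that this space has no isolated points when $G$ is a free group of rank $n\geq2$. We give a short proof of their theorem. The hard step in the earlier proofs is to show that a perturbed action still defines a bi-ordering. We settle this step by applying the Kurosh subgroup theorem to the stabilizers of points of the line.
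\end{abstract}

\section{Introduction}\label{sec:intro}

A \textbf{bi-order} on a group $G$ is a linear order preserved by multiplication on both sides. Unless stated otherwise, ``order'' means bi-order. An order is determined by its \textbf{positive cone} $P=\{g\in G\mid g>1\}$. The sets that arise in this way are those that are closed under products and conjugation and satisfy $G\setminus\{1\}=P\sqcup P^{-1}$.

Sikora \cite{Sikora} topologized the set $O(G)$ of all orders on $G$. A basic neighborhood of an order is given by a finite set $S$ of positive elements, and consists of the orders in which $S$ stays positive. An order is therefore \textbf{isolated} when finitely many of its positive elements determine it. For countable $G$, the space $O(G)$ is compact, metrizable and totally disconnected \cite{Sikora}.

Isolated orders do occur: Thompson's group $F$ has eight \cite{NR}. For the free group $F_n$ of rank $n\geq 2$, Sikora conjectured that neither the space of left orders nor the space of bi-orders has an isolated point \cite[Conjecture 2.2]{Sikora}. The statement on left orders follows from work of McCleary \cite{McCleary}. Navas \cite{Navas} proved it by perturbing an action on the line, and Rivas \cite{Rivas} extended that argument to free products. The statement on bi-orders is due to Dovhyi and Muliarchyk \cite{DM}, and it is the subject of this paper.

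\begin{theorem}\label{main}
For every $n\geq2$, the space $O(F_n)$ has no isolated points.
\end{theorem}

Muliarchyk \cite{M} later gave a shorter proof, which also applies to free products. For a free group, its plan is as follows.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Turn the given order into an action of $F_n$ on $\R$.
\item Add a generator $z$ that moves only points far to the left, and order $F_n\ast\langle z\rangle$ compatibly with the action.
\item Use $z$ to twist the inclusion $F_n\to F_n\ast\langle z\rangle$, and pull the order back.
\end{enumerate}

We keep this plan. Our Step 3 is adapted from \cite{M}, and the preliminary case of a normal convex subgroup is handled as in \cite{DM,M}. The simplification is in Steps 1 and 2, which carry most of the work.

Both earlier proofs read the sign of an element from the way it moves points, so they need a faithful action in which every element has a well-defined sign at the top of its support. In \cite{DM} this takes an embedding into a ``strongly dense'' group, a cocycle with values in an auxiliary free product, and a long induction on words. In \cite{M} it takes the same cocycle, an infinite sequence of corrections that puts two actions in general position, and an analysis of how words reduce at each point.

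We use none of these constructions. Our action is just conjugation on convex subgroups. It records the relative sizes of elements and need not be faithful. Signs are read instead in quotients of point stabilizers. The Kurosh subgroup theorem exhibits each of these quotients as a free product of ordered groups, and Vinogradov's theorem then orders it. Consequently, two actions can be combined exactly as they are given.

Quotients of normalizers of convex subgroups, and the use of Vinogradov's theorem on them, already appear in the cocycle of \cite{DM}. For earlier uses of the Kurosh theorem in left-ordering free products, see the account in \cite{DS}. Alonso and Rivas \cite{AR} recently simplified the dynamical proof of Vinogradov's theorem found in \cite{M}. They build one special action, whereas Step 2 has to accept prescribed ones.

Section \ref{sec:notation} fixes notation and states the classical theorems that we use. Sections \ref{sec:levels}, \ref{sec:products} and \ref{sec:perturb} carry out Steps 1, 2 and 3.

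\section{Notation and classical results}\label{sec:notation}

Let $G$ be an ordered group.

\begin{enumerate}
\item We write $g^h=h^{-1}gh$.

\item A subgroup $C$ is \textbf{convex} if $1<g<c$ and $c\in C$ imply $g\in C$. The convex subgroups form a chain under inclusion. All elements of a coset $gC\neq C$ have the same sign, and if $C$ is normal these signs order $G/C$.

\item For $g\neq1$, let $\Gamma_g$ be the union of the convex subgroups that omit $g$. It is again a convex subgroup omitting $g$, and $(\Gamma_g)^h=\Gamma_{g^h}$. For $g,h\neq1$ we have $g\in\Gamma_h$ if and only if $\Gamma_g\subsetneq\Gamma_h$.

\item An action on $\R$ is always a right action by increasing homeomorphisms, written $t\cdot g$. It fixes the additional point $-\infty$.
\end{enumerate}

\begin{theorem}[H\"older; see {\cite[Chapter 2]{CR}}]\label{holder}
An ordered group that has no proper nontrivial convex subgroup, that is, an Archimedean group, is abelian.
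\end{theorem}

\begin{theorem}[Vinogradov \cite{Vin}; see also \cite{Rolfsen}]\label{vinogradov}
The free product of any family of ordered groups has an order extending the orders of the factors. In particular, free groups are orderable.
\end{theorem}

\begin{theorem}[Kurosh; see {\cite[I.5.5]{Serre}}]\label{kurosh}
Let $N$ be a subgroup of $A\ast B$. There are a free subgroup $E$ of $N$ and a family $\HH$ of conjugates of $A$ and $B$ such that
\[
N=E\ast\freeprod_{H\in\HH}(N\cap H),
\]
and every conjugate of $A$ or $B$ equals $H^k$ for some $H\in\HH$ and $k\in N$.
\end{theorem}

\section{Level functions}\label{sec:levels}

\begin{definition}
Let an ordered group $G$ act on $\R$. A map $\ell\colon G\to\R\cup\{-\infty\}$ is a \textbf{level function} if, for all $g,h\in G$ and $t\in\R$,
\begin{enumerate}[label=(L\arabic*)]
\item $\ell(g^h)=\ell(g)\cdot h$;
\item $t\cdot g=t$ whenever $t\geq\ell(g)$;
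\item $G_t=\{g\in G\mid\ell(g)<t\}$ is a convex subgroup.
\end{enumerate}
\end{definition}

Levels play the part of the critical points of \cite{M}. They have the following property:
\begin{equation}\label{dominate}
\text{if $\ell(g)<\ell(h)$, then $hg$ has the same level and sign as $h$.}
\end{equation}
Indeed, put $t=\ell(h)$. Then $hg$ lies in the coset $hG_t\neq G_t$, and also in $G_r$ for every $r>t$. Since $\ell(g^{-1})=\ell(g)$, it follows that of two positive elements with different levels, the one with the higher level is the greater.

\begin{proposition}\label{realize}
Every nontrivial countable ordered group $G$ has an action on $\R$ and a level function such that, for $g,h\neq1$, the level $\ell(g)$ is real and
\[
\ell(g)<\ell(h)\iff\Gamma_g\subsetneq\Gamma_h.
\]
\end{proposition}

\begin{proof}
Order $\Lambda=\{\Gamma_g\mid g\neq1\}$ by inclusion and $\Lambda\times\Q$ lexicographically. The latter is countable, dense and without endpoints, so Cantor's theorem identifies it with $\Q$. Conjugation in the first coordinate is an order-preserving action of $G$ on $\Q$, and it extends to $\R$. Put $\ell(1)=-\infty$, and $\ell(g)=(\Gamma_g,0)$ for $g\neq1$.

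The stated equivalence and (L1) are immediate. An element $g\neq1$ normalizes $\Gamma_g$ and belongs to every larger member of $\Lambda$. It therefore fixes all rational points $t\geq\ell(g)$, and (L2) follows by continuity. Finally, $G_t$ is the intersection of the convex subgroups $\Gamma_h$ with $\ell(h)\geq t$ (or is $G$, if there are none), which gives (L3).
\end{proof}

\section{Level functions on free products}\label{sec:products}

The next theorem contains the main idea of the paper. It assumes nothing about how the two actions are related.

\begin{theorem}\label{combine}
Let $A$ and $B$ be ordered groups, each with an action on $\R$ and a level function. Give $G=A\ast B$ the induced action. Then $G$ has an order and a level function extending those of $A$ and $B$.
\end{theorem}

\begin{proof}
Call the conjugates of $A$ and $B$ in $G$ \emph{factors}. For $g\in A\cup B$ and $h\in G$, give $g^h$ the sign of $g$ and the level $\ell(g)\cdot h$. This is unambiguous, since an equality $g^h=f^k\neq1$ with $f,g\in A\cup B$ forces $f$, $g$ and $kh^{-1}$ to lie all in $A$ or all in $B$. Every factor $H$ is now an ordered group with a level function.

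For $t\in\R$, let $N_t$ be the stabilizer of $t$ in $G$. Let $K_t$ be the subgroup generated by the groups $H_t$, where $H$ runs over all factors. By (L2) we have $K_t\subseteq N_t$. Moreover,
\begin{equation}\label{K}
(K_t)^h=K_{t\cdot h},\qquad K_t=\bigcup_{r<t}K_r,\qquad G=\bigcup_{t\in\R}K_t.
\end{equation}
The last two equalities hold because each element is a product of finitely many generators. The first shows that $K_t$ is normal in $N_t$. Put $Q_t=N_t/K_t$.

\medskip\noindent\textbf{Ordering the groups $Q_t$.}
Apply Theorem \ref{kurosh} to $N=N_t$. Every factor is conjugate under $N_t$ to a member of $\HH$, so $K_t$ is the normal closure in $N_t$ of the groups $H_t$ with $H\in\HH$. Each $H_t$ is a normal convex subgroup of $N_t\cap H$. Hence
\[
Q_t\cong E\ast\freeprod_{H\in\HH}\bigl((N_t\cap H)/H_t\bigr)
\]
is a free product of ordered groups. Order it by Theorem \ref{vinogradov}. Then
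\begin{equation}\label{signs}
\text{a positive element of level $t$ in any factor has positive image in $Q_t$.}
\end{equation}
Indeed, such an element is conjugate under $N_t$ to a positive element of $(N_t\cap H)\setminus H_t$ for some $H\in\HH$.

Make this choice for one point $t$ in each $G$-orbit, and carry it to $Q_{t\cdot h}$ by conjugation by $h$. Two choices of $h$ that lead to the same point differ by an element of $N_t$, and inner automorphisms preserve the order of $Q_t$. So every $Q_t$ is now ordered, \eqref{signs} holds for all $t$, and all conjugation maps $Q_t\to Q_{t\cdot h}$ preserve order.

\medskip\noindent\textbf{Ordering $G$.}
For $w\in G$ put
\[
L(w)=\inf\{t\mid w\in K_t\}.
\]
By \eqref{K}, this is a map to $\R\cup\{-\infty\}$ that satisfies (L1), and
\[
K_t=\{w\in G\mid L(w)<t\}.
\]
The element $w$ fixes every $t>L(w)$, so (L2) holds by continuity. If $t=L(w)$ is real, then $w\in N_t\setminus K_t$, and \emph{we give $w$ the sign of its image in $Q_t$}. The elements with $L(w)=-\infty$ form a normal subgroup. We give them the signs they have in one fixed order on $A\ast B$ provided by Theorem \ref{vinogradov}.

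Every $w\neq1$ now has a sign, which is reversed by inversion and preserved by conjugation. Let $v$ and $w$ be positive, and put $t=\max\{L(v),L(w)\}$. If $t=-\infty$, then $vw$ is clearly positive. Otherwise $v,w\in N_t$, and their images in $Q_t$ are $\geq1$ and not both trivial. Thus $vw$ has positive image in $Q_t$, and it lies in $K_r$ for all $r>t$. So $L(vw)=t$ and $vw$ is positive. We have defined an order on $G$.

If $w>1$ and $L(v)<L(w)=t$, then $wv^{-1}$ has level $t$ and the same image in $Q_t$ as $w$, so $v<w$. Hence each $K_t$ is convex, which is (L3).

Finally, let $g\in A\cup B$ be positive in the given order, and put $t=\ell(g)$. Then $g\in K_r$ for all $r>t$. If $t$ is real, \eqref{signs} shows that $L(g)=t$ and that $g$ is still positive. If $t=-\infty$, the same holds by our choice of signs at that level.
\end{proof}

\section{Perturbing the order}\label{sec:perturb}

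\begin{proof}[Proof of Theorem \ref{main}]
Fix a basis of $F_n$ and an order on $F_n$ with positive cone $P$. Let $S\subset P$ be finite and nonempty, and let $s$ be its least element. We must find another order in which $S$ is positive.

\medskip\noindent\textbf{Case 1: $\Gamma_s$ is normal.}
Suppose that $\Gamma_s=\{1\}$. Then every nontrivial convex subgroup contains $s$, so there is a least one. It is normal, and it is abelian by Theorem \ref{holder}. But $F_n$ has no nontrivial abelian normal subgroup. Hence $\Gamma_s\neq\{1\}$.

Reverse the order inside $\Gamma_s$. As $\Gamma_s$ is normal and convex,
\[
(P\setminus\Gamma_s)\cup(P^{-1}\cap\Gamma_s)
\]
is a positive cone. It differs from $P$, and it contains $S$ because $S\cap\Gamma_s=\emptyset$.

\medskip\noindent\textbf{Case 2: $\Gamma_s$ is not normal.}
Take the action and the level function of Proposition \ref{realize}. The point $\ell(s)$ is not fixed by $F_n$. Its orbit therefore has no least point, since a least point would be fixed.

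Let $U$ be the finite set of suffixes, including the empty one, of the reduced words in $S$. Choose a point $p$ of the orbit below all the points $\ell(s)\cdot u^{-1}$, $u\in U$. Then
\begin{equation}\label{low}
p\cdot u<\ell(s)\leq\ell(g)\qquad\text{for all $u\in U$ and $g\in S$.}
\end{equation}
Choose a shortest word $h=x_1\cdots x_m$ with $\ell(s)\cdot h<p$, and put $t_i=\ell(s)\cdot x_1\cdots x_i$. Then $m\geq1$ and
\[
t_0,\dots,t_{m-1}\geq p>t_m.
\]
Since $n\geq2$, there is a basis element $y$ with $x_m\neq y^{\pm1}$. Replacing $y$ by its inverse if necessary, we may assume that $t_m\cdot y\leq t_m$.

Let an infinite cyclic group $\langle z\rangle$ act on $\R$ through any increasing homeomorphism that fixes $[p,\infty)$ pointwise. Order it by $z>1$, and give its nontrivial elements the level $p$. Theorem \ref{combine} extends the orders and the levels to $F_n\ast\langle z\rangle$. Define
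\[
\varphi\colon F_n\to F_n\ast\langle z\rangle
\]
by sending $y$ to $yz$ and fixing the other basis elements. Killing $z$ gives a left inverse, so $\varphi$ is injective. Let $\prec$ be the order on $F_n$ pulled back by $\varphi$.

\emph{The set $S$ is positive for $\prec$.} For $g\in S$, moving the letters $z^{\pm1}$ to the right gives
\[
\varphi(g)=g\,(z^{\pm1})^{u_1}\cdots(z^{\pm1})^{u_k},\qquad u_1,\dots,u_k\in U.
\]
The element $(z^{\pm1})^{u_j}$ has level $p\cdot u_j$. By \eqref{low} and \eqref{dominate}, $\varphi(g)$ is positive and has the same level as $g$.

\emph{The order $\prec$ depends on the action of $z$.} We have $t_{i-1}\cdot\varphi(x_i)=t_i$ for every $i$. This is clear if $x_i\neq y^{\pm1}$. Otherwise $i<m$, so $z$ fixes both $t_{i-1}$ and $t_i$. Since $\varphi(s)$ has level $t_0$, (L1) now gives
\[
\ell\bigl(\varphi(s^h)\bigr)=t_m,\qquad \ell\bigl(\varphi(s^{hy})\bigr)=(t_m\cdot y)\cdot z.
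\]
Both elements are positive, being conjugates of $\varphi(s)$. As $t_m\cdot y\leq t_m<p$, we can choose $z$ to send $t_m\cdot y$ either above or below $t_m$. The first choice gives $s^h\prec s^{hy}$, and the second gives $s^{hy}\prec s^h$. So there are two different orders in which $S$ is positive, and at least one of them is new.
\end{proof}

\begin{remark}
Two changes extend the proof to the setting of \cite{M}, namely to $G=A\ast B$ with $A$ and $B$ nontrivial, countable and orderable. Case 1 needs no change.

First, in Proposition \ref{realize} replace $\Lambda$ by the set of cosets $x\Gamma$ with $\Gamma\in\Lambda\cup\{G\}$. Compare cosets by inclusion of their subgroups, and cosets of the same subgroup by the order of $G$. Let $G$ act by right multiplication. An element $g$ fixes $x\Gamma$ exactly when $g\in\Gamma$. Hence the supremum of the real points moved by $g$ is a level function as in the proposition, and now every $g\neq1$ moves points arbitrarily far to the left.

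Second, in Case 2 use syllables instead of letters. By symmetry assume $x_m\in A$, and note that $t_m\cdot x_m<t_m$. Choose $b\in B$ and $r\in\R$ with $r\cdot b<r<p$, and require $r\cdot z=t_m$. Let $\varphi$ fix $A$ and conjugate $B$ by $z$. As before, $S$ stays positive and $\varphi(s^h)$ has level $t_m$. The levels of $\varphi(s^{hx_m})$ and $\varphi(s^{hb})$ are $t_m\cdot x_m$ and $(r\cdot b)\cdot z$. The second can be any point below $t_m$, so it can lie on either side of the first.
\end{remark}

A nonempty compact metrizable space that is totally disconnected and has no isolated points is a Cantor set. Theorem \ref{main} thus has the following consequence.

\begin{corollary}
For every finite $n\geq2$, the space $O(F_n)$ is a Cantor set.
\end{corollary}

\end{document}
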